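\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wha}[1]{\widehat{#1}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Nonexistence of scattering for critical homogeneous NLS]
{A short proof of nonexistence of scattering and modified scattering states
for NLS with critical homogeneous nonlinearity}
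\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Schr\"odinger equation whose nonlinearity is
homogeneous of degree $1+2/d$ and has nonzero mean on the unit circle.
Masaki and Miyazaki proved that no solution approaches a nontrivial free wave,
even after a logarithmic correction of the phase.
We give a short and elementary proof of their theorem.
We rescale the equation and pass to a weak limit, which we compute by applying
the Riemann--Lebesgue lemma in time along each ray.
The proof needs no weight on the final state, and it allows any continuous
nonlinearity of this type.
If $d\ge2$, convergence to the profile in $L^2$ is enough.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of complex-valued solutions
$u=u(t,x)$, $(t,x)\in\R^{1+d}$, to the nonlinear Schr\"odinger equation
\begin{equation}\label{eq:NLS}\tag{NLS}
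	i\partial_t u+\Delta u=F(u).
\end{equation}
Throughout, $p:=1+2/d$, and $F:\C\to\C$ is a continuous function such that
\begin{equation}\label{eq:hom}
	F(rz)=r^pF(z)\qquad (r>0,\ z\in\C).
\end{equation}

The exponent $p$ is the borderline for scattering, and at this exponent the
asymptotics are sensitive to the form of $F$ \cite{Oz,GO,HNST}.
Masaki and Miyazaki \cite{MM1} and Masaki, Miyazaki, and Uriya \cite{MMU}
describe this dependence through the expansion
\begin{equation}\label{eq:decomp}
	F(u)=\sum_{n\in\Z}g_n|u|^{p-n}u^n,\qquad
	g_n=\frac1{2\pi}\int_0^{2\pi}F(e^{i\theta})e^{-in\theta}\,d\theta.
\end{equation}
When $d\le3$, $g_0=0$, $g_1\in\R$, and $g_n$ decays fast enough, they construct
solutions asymptotic to a free wave with a logarithmic phase correction
determined by $g_1$.

Our subject is the case $g_0\neq0$.
For $d=2$ and $F(u)=g_0|u|^2$, Shimomura \cite{Sh} and Shimomura and
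Tsutsumi \cite{STs} ruled out nontrivial scattering states.
Masaki and Miyazaki \cite{MM} then ruled out both scattering and modified
scattering states in every dimension, provided $\{g_n\}_n\in\ell^1(\Z)$.
More recently, Miyazaki and Sobajima \cite{MS} excluded scattering states for
all powers below the Strauss exponent and weighted initial data by a short test
function argument (see also \cite{GMT}).
Their argument rests on the coercivity condition
$\Re(e^{i\theta_0}F(z))\ge c|z|^p$ for some $\theta_0\in\R$ and $c>0$.
This condition fails, for instance, for $F(u)=|u|^p+2|u|^{p-1}u$, and for
$F(u)=2(\Re u)^2$ with $d=2$, so the theorem of \cite{MM} does not follow from
that argument.
The purpose of this paper is to give an elementary proof of the full theorem.

\subsection{Nonexistence of modified scattering states}
We write $U(t)=e^{it\Delta}$, and $\wha f$ stands for the unitary Fourier
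transform of $f\in L^2(\R^d)$.
Solutions are understood as in \cite{MM}; note that $2p=2(d+2)/d$.

\begin{definition}[Solution]\label{def:sol}
A solution to \eqref{eq:NLS} on an interval $I$ is a function
$u\in C(I;L^2(\R^d))\cap L^{2p}_{\mathrm{loc}}(I;L^{2p}(\R^d))$ such that
\[
	u(t_2)=U(t_2-t_1)u(t_1)-i\int_{t_1}^{t_2}U(t_2-s)F(u(s))\,ds
	\qquad(t_1,t_2\in I).
\]
\end{definition}

Since $|F(z)|\le C|z|^p$, a solution satisfies
$F(u)\in L^2_{\mathrm{loc}}(I;L^2)$.
Differentiating the integral equation in $H^{-2}$, we see that \eqref{eq:NLS}
holds in the sense of distributions.

Given $\lambda\in\R$ and $u_+\in L^2(\R^d)$, the asymptotic profile is
\begin{equation}\label{eq:V}
	V_\lambda(t,x)=e^{-i\frac{d\pi}4}(2t)^{-\frac d2}e^{i\frac{|x|^2}{4t}}\,
	\wha{u_+}\Bigl(\frac x{2t}\Bigr)
	\exp\Bigl(-i\lambda\Bigl|\wha{u_+}\Bigl(\frac x{2t}\Bigr)\Bigr|^{\frac2d}
	\log t\Bigr).
\end{equation}
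The value $\lambda=0$ corresponds to scattering, and $\lambda\ne0$ to modified
scattering. We consider two notions of convergence to the profile:
\begin{gather}
	\lim_{t\to\infty}\norm{u(t)-V_\lambda(t)}_{L^2}=0,\label{asmp:1}\\
	\lim_{t\to\infty}t^{\frac d{2(d+2)}}
	\norm{u-V_\lambda}_{L^{2p}([t,\infty)\times\R^d)}=0.\label{asmp:2}
\end{gather}

We prove the theorem of Masaki and Miyazaki in the following form.

\begin{theorem}[Neither scattering nor modified scattering]\label{thm:main}
Let $d\ge1$, $g_0\neq0$, $\lambda\in\R$, and $u_+\in L^2(\R^d)$.
Let $u$ be a solution to \eqref{eq:NLS} on $[T,\infty)$ for some $T\in\R$.
Assume either that \eqref{asmp:2} holds, or that $d\ge2$ and \eqref{asmp:1}
holds. Then $u_+\equiv0$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.2]{MM}.
There, the same conclusion is reached for $d\ge1$ when $F$ is given by
\eqref{eq:decomp} with $\{g_n\}_n\in\ell^1(\Z)$ and $g_0=1$, the final state
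satisfies $(1+|x|)^{d/(d+2)}u_+\in L^2$, and both \eqref{asmp:1} and
\eqref{asmp:2} hold.
Such an $F$ is continuous, because its series converges locally uniformly.
\end{remark}

\begin{remark}
The logarithmic form of the phase correction is not essential.
Theorem \ref{thm:general} covers every correction whose time derivative tends
to zero along almost every ray.
\end{remark}

In Section \ref{sec:outline}, we rescale the equation and deduce
Theorem \ref{thm:main} from two lemmas.
Section \ref{sec:completion} contains their proofs, followed by the extension
to other phases.

\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

Let us first describe the argument of \cite{MM}, which builds on \cite{STs}.
The integral equation on $[t,2t]$ is paired with the non-oscillating function
$-i\int_t^{2t}|V_\lambda(s)|^p\,ds$, and every term except the one coming from
$g_0|u|^p$ is shown to vanish in the limit.
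The vanishing is obtained from oscillation in $x$ at a fixed time.
As the phase correction is rough in $x$, that step uses a time-dependent
regularization, Mihlin's theorem, and fractional Leibniz and chain rules.

We keep from \cite{MM} the idea that a non-oscillating test function sees only
$g_0$. The difference is that we use oscillation in $t$ along each ray $x=2ty$.
On such a ray $\wha{u_+}(x/2t)$ is constant, so its regularity plays no role.
We also replace the integral equation by the weak formulation, as is done in
the test function method \cite{IW,MS}.

Let $Q=(1,2)\times\R^d$. For $R>\max(T,1)$ and $(t,x)\in Q$, set
\[
	u_R(t,x)=R^{\frac d2}u(Rt,Rx),\qquad
	v_R(t,x)=R^{\frac d2}V_\lambda(Rt,Rx).
\]
By \eqref{eq:hom} and $dp/2=d/2+1$, we have
\begin{equation}\label{eq:rescaled}
	i\partial_tu_R+R^{-1}\Delta u_R=F(u_R)\qquad\text{in }\mathcal D'(Q).
\end{equation}
This is the familiar scaling of weakly nonlinear geometric optics; see
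\cite{Ca} for the link between geometric optics and long range scattering.

Fix a finite Borel representative of $\wha{u_+}$.
Write $e^{-id\pi/4}\wha{u_+}=|\wha{u_+}|e^{i\alpha}$ with a real Borel function
$\alpha$, and put $\mu=\lambda|\wha{u_+}|^{2/d}$.
Then \eqref{eq:V} gives $v_R=Ae^{i\Theta_R}$, where, with $y=x/(2t)$,
\begin{equation}\label{eq:polar}
\begin{aligned}
	A(t,x)&=(2t)^{-\frac d2}|\wha{u_+}(y)|,\\
	\Theta_R(t,x)&=Rt|y|^2-\mu(y)\log t+\bigl(\alpha(y)-\mu(y)\log R\bigr).
\end{aligned}
\end{equation}
The amplitude $A$ does not depend on $R$, and
$\norm{A}_{L^2(Q)}=\norm{u_+}_{L^2}$.

The first lemma lets us replace $u_R$ by $v_R$, and the second averages out the
phase.

\begin{lemma}\label{lem:key1}
Under the assumptions of Theorem \ref{thm:main}, we have
$A\in L^p_{\mathrm{loc}}(Q)$, and both $u_R-v_R$ and $F(u_R)-F(v_R)$ tend to
zero in $L^1_{\mathrm{loc}}(Q)$ as $R\to\infty$.
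\end{lemma}

\begin{lemma}\label{lem:key2}
Let $h:\R\to\C$ be continuous and $2\pi$-periodic with mean zero.
Then, for every $a\in L^1(Q)$,
\[
	\lim_{R\to\infty}\iint_Q a\,h(\Theta_R)\,dx\,dt=0.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functions $e^{i\theta}$ and $h_F(\theta):=F(e^{i\theta})-g_0$ have mean
zero, and
\[
	v_R=Ae^{i\Theta_R},\qquad F(v_R)=g_0A^p+A^p\,h_F(\Theta_R).
\]
For $\psi\in C_0^\infty(Q)$, we apply Lemma \ref{lem:key2} with $a=A\psi$ and
with $a=A^p\psi$. Together with Lemma \ref{lem:key1}, this yields
\[
	u_R\to0,\qquad F(u_R)\to g_0A^p\qquad\text{in }\mathcal D'(Q)
\]
as $R\to\infty$.
By the first limit, the left hand side of \eqref{eq:rescaled} tends to zero in
$\mathcal D'(Q)$. Hence $g_0A^p=0$.
Since $g_0\ne0$, we conclude that $\norm{u_+}_{L^2}=\norm{A}_{L^2(Q)}=0$.
\end{proof}

\section{Completion of the proof of Theorem \ref{thm:main}}
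\label{sec:completion}

\subsection{Proof of Lemma \ref{lem:key1}}
The comparison of $u$ with its profile in $L^p$ on a region $t\sim R$,
$|x|\lesssim R$ also appears in \cite{MS}, as does the observation that
convergence in $L^2$ suffices for it when $p\le2$.
The inequality \eqref{eq:BL} below is of the type used by Br\'ezis and
Lieb \cite{BL}.

\begin{proof}
Since $\frac d2-\frac{d+1}{2p}=\frac d{2(d+2)}$, a change of variables gives
\begin{align*}
	\norm{u_R-v_R}_{L^{2p}(Q)}
	&=R^{\frac d{2(d+2)}}\norm{u-V_\lambda}_{L^{2p}((R,2R)\times\R^d)},\\
	\norm{u_R-v_R}_{L^2(Q)}
	&\le\sup_{t\ge R}\norm{u(t)-V_\lambda(t)}_{L^2}.
\end{align*}
Let $K\subset Q$ be compact, and recall that $p\le2$ if $d\ge2$.
Under either assumption of the theorem, H\"older's inequality shows that
$u_R-v_R\to0$ in $L^p(K)$, and hence in $L^1(K)$.
Taking one large $R$ in $A\le|u_R|+|u_R-v_R|$, we also get $A\in L^p(K)$.

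Next, for each $\eps>0$ there is $C_\eps>0$ such that
\begin{equation}\label{eq:BL}
	|F(z+w)-F(z)|\le\eps|z|^p+C_\eps|w|^p\qquad(z,w\in\C).
\end{equation}
Indeed, by \eqref{eq:hom} and the uniform continuity of $F$ on $\{|z|\le2\}$,
there is $\delta\in(0,1)$ such that the left hand side is at most $\eps|z|^p$
whenever $|w|\le\delta|z|$.
If $|w|>\delta|z|$, it is at most
$C(|z+w|^p+|z|^p)\le2C(1+\delta^{-1})^p|w|^p$.

Taking $z=v_R$ and $w=u_R-v_R$ in \eqref{eq:BL}, we obtain
\[
	\limsup_{R\to\infty}\norm{F(u_R)-F(v_R)}_{L^1(K)}
	\le\eps\norm{A}_{L^p(K)}^p.
\]
It remains to let $\eps\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:key2}}
This is a version, along rays, of Fej\'er's classical lemma on rapidly
oscillating periodic functions (see \cite[Chapter II]{Zy}).

\begin{proof}
The function $h$ is a uniform limit of trigonometric polynomials without
constant term, for example of its Fej\'er means.
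Since the integral is bounded by $\norm{a}_{L^1}\norm{h}_{L^\infty}$, we may
assume that $h(\theta)=e^{in\theta}$ with $n\in\Z\setminus\{0\}$.

We substitute $x=2ty$ and integrate first in $t$.
The term $\alpha(y)-\mu(y)\log R$ in \eqref{eq:polar} is independent of $t$, so
it contributes only a factor of modulus one to the inner integral. Thus
\[
	\abs{\iint_Q a\,e^{in\Theta_R}\,dx\,dt}
	\le\int_{\R^d}\abs{\int_1^2e^{inR|y|^2t}\,b(t,y)\,dt}dy,
\]
where
\[
	b(t,y)=(2t)^d\,a(t,2ty)\,e^{-in\mu(y)\log t}
\]
belongs to $L^1(Q)$ and does not depend on $R$.
For almost every $y$, we have $n|y|^2\ne0$ and $b(\cdot,y)\in L^1(1,2)$, and so
the inner integral tends to zero by the Riemann--Lebesgue lemma.
Its modulus is at most $\norm{b(\cdot,y)}_{L^1(1,2)}$, which is integrable in
$y$. The lemma follows by dominated convergence.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Generalization of Theorem \ref{thm:main}}
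For a real Borel function $\phi$ on $[1,\infty)\times\R^d$, consider the
profile
\[
	V_\phi(t,x)=e^{-i\frac{d\pi}4}(2t)^{-\frac d2}
	e^{iS(t,\frac x{2t})}\,\wha{u_+}\Bigl(\frac x{2t}\Bigr),
	\qquad S(t,y):=t|y|^2+\phi(t,y).
\]

\begin{assumption}\label{asmp:phase}
One of the following holds.
\begin{enumerate}
\item[(a)] For almost every $y$, the function $\phi(\cdot,y)$ is $C^1$ and
$\partial_t\phi(t,y)\to0$ as $t\to\infty$.
\item[(b)] For each integer $n\neq0$, $e^{inS(t,\cdot)}\to0$ weakly-$*$ in
$L^\infty(\R^d)$ as $t\to\infty$.
\end{enumerate}
\end{assumption}

Condition (b) is the assumption made in \cite[Section 3.5]{MM}, since $L^1$
consists of the products of two $L^2$ functions.
Condition (a) asks for no regularity or uniformity in $y$.
It holds, for example, for $\phi(t,y)=c(y)t^\gamma$ with $\gamma<1$ and any
real Borel function $c$.

\begin{theorem}\label{thm:general}
Under Assumption \ref{asmp:phase}, Theorem \ref{thm:main} remains true when
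$V_\lambda$ is replaced by $V_\phi$ in \eqref{asmp:1} and \eqref{asmp:2}.
\end{theorem}

\begin{proof}
The amplitude $A$ is unchanged, and now $\Theta_R=S(Rt,y)+\alpha(y)$.
The form of $\Theta_R$ was used only in the second paragraph of the proof of
Lemma \ref{lem:key2}. Hence it suffices to show that
\[
	\lim_{R\to\infty}\iint_Q b(t,y)\,e^{inS(Rt,y)}\,dy\,dt=0
	\qquad(b\in L^1(Q),\ n\in\Z\setminus\{0\}).
\]
In case (b), we integrate first in $y$ and use dominated convergence in $t$.
In case (a), we may assume by linearity and density that
$b(t,y)=\mathbf 1_{(t_1,t_2)}(t)f(y)$ with $1\le t_1<t_2\le2$ and
$f\in L^1(\R^d)$. For almost every $y$,
\begin{multline*}
	|y|^2\int_{t_1}^{t_2}e^{inS(Rt,y)}\,dt\\
	=\Bigl[\frac{e^{inS(Rt,y)}}{inR}\Bigr]_{t=t_1}^{t=t_2}
	-\int_{t_1}^{t_2}(\partial_t\phi)(Rt,y)\,e^{inS(Rt,y)}\,dt\to0
\end{multline*}
as $R\to\infty$. We divide by $|y|^2$ and use dominated convergence in $y$,
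with the majorant $|f|$.
\end{proof}

\end{document}
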